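\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\qed}{$\blacksquare$}
\newcommand{\dia}{$\diamond$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cs}{\C^*}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fii}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\rdeg}{\operatorname{\R deg}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\GL}{\mathrm{GL}}

\title[Sharp Growth Rates for Amoeba Contours]{Sharp Growth Rates for Amoeba
Contours: Real Degree, Cusps, and Chambers}
\author{Claude}
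\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The contour of an amoeba is the set of critical values of the log-absolute
value map on a complex hypersurface. Lang, Shapiro, and Shustin proved that,
for a hypersurface of degree $d$ in a fixed number $n$ of variables, a
transversal line meets the contour in $O(d^{2n})$ points. We prove that the
exponent $2n$ is optimal for every $n\geq 2$. We also prove that the maximal
number of regions into which a contour cuts $\R^n$ is $\Theta(d^{n(n+1)})$,
and that, for curves with any given large Newton polygon, the maximal number
of cusps is the square of the area, up to absolute constant factors. All our
lower bounds hold on non-empty open sets of polynomials.
\end{abstract}

\maketitle

\section{Introduction}
Amoebas were introduced in \cite{gkz}, and their view from the outside is well
understood: The components of the complement of a hypersurface amoeba are
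convex, and there are no more of them than lattice points in the Newton
polytope \cite{fpt}. The inside of an amoeba is organized by its
{\em contour}, about which much less is known. Contours enter the topology of
real curves \cite{mik}, and they are the objects one traces in order to
compute amoebas \cite{theo}, so it is natural to ask how complicated they can
be \cite{aim,lss}. Khovanskii's Fewnomial Theory \cite{few} gives an upper
bound for one basic measure of their complexity. We will show that this bound
has the correct order of growth, and find the order of growth of two other
measures as well.

To fix notation, let $n\geq 2$. For a finite set $\cA\subset\Z^n$ let
$\C^\cA$ be the space of Laurent polynomials $f=\sum_{a\in\cA}c_az^a$, and let
$Z(f)$ be the zero set of $f$ in $(\Cs)^n$. We call $f$ {\em smooth} when its
gradient vanishes nowhere on $Z(f)$. Let
$\Log(z):=(\log|z_1|,\ldots,\log|z_n|)$. The {\em amoeba} of $f$ is
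$\Log(Z(f))$ and, for smooth $f$, the {\em contour} $\cC(f)\subset\R^n$ is the
set of critical values of $\Log|_{Z(f)}$. We measure $\cC(f)$ in three ways.
\begin{itemize}
\item The {\em real degree} $\rdeg\cC(f)$, defined in \cite{lss}, is the
largest number of points in which a line transversal to $\cC(f)$ meets
$\cC(f)$.
\item The {\em chambers} of $f$ are the connected components of
$\R^n\setminus\cC(f)$. The topology of the fibers of $\Log|_{Z(f)}$ is
constant over each chamber.
\item When $n=2$, the {\em cusps} of $f$ are the points of $Z(f)$ at which
$\Log|_{Z(f)}$ takes the form $(x,y)\mapsto(x,y^3+xy)$ in suitable smooth
local coordinates.
\end{itemize}
Our main result is the following. The constants in our asymptotic notation
depend only on $n$.

\begin{thm}\label{thm:main}
Let $n\geq 2$, $d\geq 6n$, and $m:=\lfloor d/(3n)\rfloor$. Then:
\begin{enumerate}
\item There is a non-empty open set of smooth $n$-variate polynomials $f$ of
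degree $d$ with $\rdeg\cC(f)\geq\lfloor m^n/18\rfloor^2$. Consequently, the
maximal real degree of a contour in degree $d$ is $\Theta(d^{2n})$.
\item Every smooth $n$-variate polynomial of degree $d$ has at most
$6(2n4^nd^{n+1})^n$ chambers, and there is a non-empty open set of such
polynomials with $\Omega(d^{n(n+1)})$ chambers.
\end{enumerate}
\end{thm}

\noindent
The proof is completed in Section \ref{sec:count}. The upper bound needed in
Assertion (1) is due to Lang, Shapiro, and Shustin \cite[Prop.\ 6]{lss}, who
proved that
\begin{equation}\label{eq:lss}
\rdeg\cC(f)\leq 2^{2n+(n-1)(n-2)/2}\,d^{n+1}
\left(4dn+2(n-1)^2-1\right)^{n-1}
\end{equation}
for every $f$ of degree $d$. They improved the constant for $n=2$, and showed
that the {\em boundary} of an amoeba has real degree only $O(d^n)$. They also
doubted that fewnomial methods are efficient for contours, because the
equations of the critical locus all come from one polynomial and so are far
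from generic. For the same reason, the sharpness in the degrees of
Khovanskii's bound for {\em arbitrary} Pfaffian systems \cite{bick} does not
apply here. More recently, Nisse extended \eqref{eq:lss} to complete
intersections \cite{nisseci} and has sought smaller upper bounds
\cite{nissedeg,nissesparse}, including an estimate of the form
$d(2d-1)^{n-1}$ in \cite{nissedeg}. Our proof shows that no bound of order
less than $d^{2n}$ can hold, even for generic hypersurfaces and generic lines.
We know of no earlier lower bound of order greater than $d^n$.

For curves we can prescribe the support arbitrarily, and the constants are
absolute.

\begin{thm}\label{thm:plane}
Suppose $\cA\subset\Z^2$ has cardinality $t$ and does not lie on a line, and
let $V$ be twice the area of its convex hull $\Delta$. Then:
\begin{enumerate}
\item There is a non-empty open set of smooth $f\in\C^\cA$ with
$\rdeg\cC(f)\geq\lfloor t/36\rfloor^2$.
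\item There is a non-empty open set of smooth $f\in\C^\cA$ having at least
$\lfloor t/36\rfloor^2$ cusps with pairwise distinct images in $\R^2$.
\item Every smooth $f\in\C^\cA$ has at most $6V^2$ cusps.
\end{enumerate}
Hence the maximal number of cusps of a smooth polynomial with Newton polygon
$\Delta$ lies between $\lfloor V/72\rfloor^2$ and $6V^2$.
\end{thm}

\noindent
Theorem \ref{thm:plane} is treated in Section \ref{sub:plane}. Its new content
lies in the lower bounds: An upper bound of order $d^4$ for the number of
cusps already appears in \cite[Sec.\ 2]{lss}, and Nisse \cite{nissecusp} has
given refinements in terms of the Newton polygon, lowering the leading
coefficient from $8$ to $4$. We include Assertion (3) since it has a short
proof and depends only on the area.

\begin{ex}
A plane curve of degree $120$ has $t=7381$ coefficients. A transversal line
meets the boundary of its amoeba at most $2(t-1)=14760$ times
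\cite[Cor.\ 1]{lss}, and $d(2d-1)=28680$. By Theorem \ref{thm:plane}, a
transversal line can meet the contour at least $205^2=42025$ times. \dia
\end{ex}

\subsection{Real Exponents, and Graphs as Models for Hypersurfaces}
Let $\exp:\C^n\longrightarrow(\Cs)^n$ be the coordinate-wise exponential. For
$M\in\GL_n(\R)$ the function $f(\exp(Mu))$ is an exponential sum with real
exponents, and $\Log(\exp(Mu))=M\re u$. Since our three measures are invariant
under linear maps of $\R^n$, we are free to apply any real linear map to the
exponents of $f$. Our main tool comes from letting $M$ degenerate.

\begin{dfn}
An entire function $\fii$ on $\C^{n-1}$ is a {\em model for $\cA$} if
$u_n-\fii(u_1,\ldots,u_{n-1})$ is a locally uniform limit on $\C^n$ of
functions $g(\exp(Mu))$, where $M\in\GL_n(\R)$ and $g$ is a Laurent monomial
times an element of $\C^\cA$. \dia
\end{dfn}

\begin{thm}\label{thm:models}
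Let $n,d,m$ be as in Theorem \ref{thm:main}, and let $\cA_d\subset\Z^n$ be the
set of exponents of the monomials of degree at most $d$. Then:
\begin{enumerate}
\item For any univariate polynomials $P_1,\ldots,P_{n-1}$ of degree less than
$m^n$, the function
\begin{equation}\label{eq:model}
P_1(e^{u_1})+\sum_{l=2}^{n-1}\left(u_lP_l(e^{u_1})+u_l^2\right)
\end{equation}
is a model for $\cA_d$.
\item For any univariate polynomial $\psi$ of degree less than $m^n$, the
function $\psi(u_1)+\sum_{l=2}^{n-1}u_l^2$ is a model for $\cA_d$.
\item If $\cA\subset\Z^2$ has cardinality $t$ and does not lie on a line, then
every univariate polynomial of degree at most $t/2$ is a model for $\cA$.
\end{enumerate}
\end{thm}

\noindent
Here and below, polynomials have complex coefficients, and sums over
$2\leq l\leq n-1$ are empty when $n=2$. Section \ref{sec:models} contains the
proof, whose starting point is Kronecker's classical substitution.

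Our lower bounds rest on three ideas. First, by Theorem \ref{thm:models}, a
hypersurface of degree $d$ can imitate the graph of an arbitrary univariate
polynomial of degree $D=\Theta(d^n)$. Second, stable features of the contour of
a model pass to contours of actual hypersurfaces (Section \ref{sec:graphs}).
Third, the contour of a graph is governed by the {\em real part} of the model,
so one complex variable of degree $D$ acts like two real variables of degree
$D$. In Section \ref{sec:extremal} we use this to produce $\Omega(D^2)$
crossings, $\Omega(D^2)$ cusps, and $\Omega(D^{n+1})$ chambers.

\section{Contours of Graphs, and Their Transfer to Hypersurfaces}
\label{sec:graphs}
We begin with a standard observation that disposes of transversality
(cf.\ \cite{nisseana}).

\begin{lemma}\label{lemma:generic}
If $f$ is smooth then $\cC(f)$ is closed and nowhere dense, and almost every
line in $\R^n$ is transversal to $\cC(f)$.
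\end{lemma}

\noindent
{\bf Proof:} The critical locus is closed in $(\Cs)^n$ and $\Log$ is proper,
so $\cC(f)$ is closed. The set of critical values of
$z\mapsto(|z_1|^2,\ldots,|z_n|^2)$ on $Z(f)$ is semi-algebraic, and it has
measure zero by Sard's Theorem. So $\cC(f)$ has a finite stratification by
manifolds of dimension at most $n-1$. By Sard's Theorem again, almost every
line misses the strata of dimension less than $n-1$ and meets the others
transversally. \qed

\begin{dfn}
Let $\fii$ be holomorphic on an open set $U\subseteq\C^{n-1}$, write $u=x+iy$
with $x,y\in\R^{n-1}$, and let $h(x,y):=\re\fii(x+iy)$. We set
$\Pi_\fii(x,y):=(x,h(x,y))$, and define the {\em contour of $\fii$} to be the
set of critical values of $\Pi_\fii$:
\[ \cC(\fii):=\{(x,h(x,y))\;|\;x+iy\in U,\ \nabla_yh(x,y)=0\}
\subset\R^n.\]
When $\fii$ is entire, we say that a property holds {\em for all
$\tilde\fii$ near $\fii$} if there are a bounded open set $U$ and a $\delta>0$
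such that it holds for every holomorphic $\tilde\fii:U\longrightarrow\C$ with
$|\tilde\fii-\fii|<\delta$. \dia
\end{dfn}

\noindent
By Cauchy's estimates, taking $U$ large and $\delta$ small makes any given
number of derivatives of $\tilde\fii-\fii$ small on any given compact set. We
also recall Whitney's criterion \cite{whitney}: For $n=2$, the cusps of
$\Pi_\fii$ are exactly the points where
\begin{equation}\label{eq:cusp}
h_y=h_{yy}=0\quad\text{and}\quad h_{xy}h_{yyy}\neq 0,
\end{equation}
that is, the non-degenerate solutions of $h_y=h_{yy}=0$.

\begin{lemma}\label{lemma:transfer}
Suppose $\fii$ is a model for $\cA$, $U\subset\C^{n-1}$ is bounded and open,
and $\delta>0$. Then there are an $M\in\GL_n(\R)$ and a non-empty open set of
smooth $f\in\C^\cA$, with all coefficients nonzero, having the following
property: There is a holomorphic $\tilde\fii$ on $U$, with
$|\tilde\fii-\fii|<\delta$, and a local biholomorphism
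$\iota:U\longrightarrow Z(f)$ with $\Log\circ\,\iota=M\circ\Pi_{\tilde\fii}$.
In particular, $M\,\cC(\tilde\fii)\subseteq\cC(f)$.
\end{lemma}

\noindent
{\bf Proof:} Choose $M$, $b\in\Z^n$, and $f\in\C^\cA$ so that
$F(u,v):=(z^bf)(\exp(M(u,v)))$ satisfies $|F(u,v)-(v-\fii(u))|<\delta$ on the
compact set $\{u\in\overline{U},\ |v-\fii(u)|\leq\delta\}$. This is an open
condition on $f$. By Bertini's Theorem, the smooth polynomials with all
coefficients nonzero contain a dense open subset of $\C^\cA$, so we may
restrict to those. For each $u\in U$, Rouch\'e's Theorem shows that
$F(u,\cdot)$ has exactly one zero $\tilde\fii(u)$ with
$|\tilde\fii(u)-\fii(u)|<\delta$, and that this zero is simple. So
$\tilde\fii$ is holomorphic, and $\iota(u):=\exp(M(u,\tilde\fii(u)))$ is an
immersion between complex manifolds of the same dimension. The identity
$\Log\circ\,\iota=M\circ\Pi_{\tilde\fii}$ holds because $M$ is real. \qed

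\section{Harmonic Polynomials, Roots of Unity, and Extremal Graphs}
\label{sec:extremal}
Wilmshurst \cite{wilm} showed that two real harmonic polynomials of degree $D$
can have $D^2$ isolated common zeros. We need quadratic growth when the second
polynomial is a partial derivative of the first.

\begin{lemma}\label{lemma:harm}
For every integer $K\geq 1$ there is a univariate polynomial $\psi$, of degree
at most $17K$, such that $H(x,y):=\re\psi(x+iy)$ has the following property:
There are $K^2$ points of $\R^2$, with pairwise distinct $x$-coordinates, at
which $H=H_y=0$ and $H_xH_{yy}\neq 0$.
\end{lemma}

\noindent
{\bf Proof:} Let $E(u):=e^{iu}+e^u$, so that
\[ H_0(x,y):=\re E(x+iy)=e^{-y}\cos x+e^x\cos y.\]
The square $S:=[-(K+1)\pi,-\pi]^2$ has center $u_0:=-(1+i)(K+2)\pi/2$ and
circumradius $R:=K\pi/\sqrt2$. Let $\psi$ be the Taylor polynomial of $E$ at
$u_0$ of order $17K$. Every derivative of $E$ at $u_0$ has absolute value at
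most $2e^{(K+2)\pi/2}$. So for $s\in\{0,1,2\}$ we have, on $S$,
\[ |\psi^{(s)}-E^{(s)}|\leq 2e^{(K+2)\pi/2}\sum_{j\geq 16K}\frac{R^j}{j!}
\leq 4e^{(K+2)\pi/2}\left(\frac{e\pi}{16\sqrt2}\right)^{16K}
\leq\frac{e^{-(K+1)\pi}}{20}.\]
The last step uses $(e\pi/(16\sqrt2))^{16}<e^{-15.5}$ and
$\log 80+2\pi<15.5-3\pi/2$. Hence, on $S$, the function $H$ and each of its
partial derivatives of order at most $2$ differ from their counterparts for
$H_0$ by at most $e^x/20$. In particular,
\begin{equation}\label{eq:sum}
|H+H_y-e^x(\cos y-\sin y)|\leq e^x/10\quad\text{on }S.
\end{equation}

Cut $S$ into $K$ rows and $K$ columns of squares of side $\pi$. On the two
vertical sides of such a square, $H$ has the sign of $\cos x=\pm1$, since
$e^{-y}\geq e^\pi$ and $e^x<1$. On the two horizontal sides, $H+H_y$ has the
sign of $\cos y=\pm1$, by \eqref{eq:sum}. In both cases the signs on opposite
sides are opposite. So the Poincar\'e--Miranda Theorem gives a solution of
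$H=H_y=0$ in the interior of each of the $K^2$ squares.

Let $(x,y)$ be one of these solutions. By \eqref{eq:sum} we have
$|\cos y-\sin y|\leq 1/10$. So $y$ is within $0.08$ of $\pi/4+\pi\Z$, and
$0.62\leq|\cos y|\leq 0.79$. From $H=0$ we get
$|e^{-y}\cos x+e^x\cos y|\leq e^x/20$, and therefore
\begin{equation}\label{eq:sep}
e^y/2\leq e^{-x}|\cos x|\leq e^y.
\end{equation}
Solutions in different columns have different $x$-coordinates. Solutions in
different rows have $y$-coordinates more than $2$ apart, so they have
different $x$-coordinates by \eqref{eq:sep}. Finally, $H_{yy}$ is within
$e^x/20$ of $e^{-y}\cos x-e^x\cos y$, hence within $e^x/10$ of $-2e^x\cos y$,
so $H_{yy}\neq0$. And \eqref{eq:sep} gives $|\cos x|\leq e^{-2\pi}$, so
$|H_x|\geq e^{-y}|\sin x|-2e^x>0$. \qed

\begin{prop}\label{prop:cross}
Let $K$ and $\psi$ be as in Lemma \ref{lemma:harm}.
\begin{enumerate}
\item Let $\fii:=\psi(u_1)+\sum_{l=2}^{n-1}u_l^2$. For all $\tilde\fii$ near
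$\fii$ there is a non-empty open set of lines in $\R^n$, each meeting
$\cC(\tilde\fii)$ in at least $K^2$ points.
\item Let $n=2$ and let $\fii$ be an antiderivative of $-i\psi$. For all
$\tilde\fii$ near $\fii$, the map $\Pi_{\tilde\fii}$ has at least $K^2$ cusps
with pairwise distinct images.
\end{enumerate}
\end{prop}

\noindent
{\bf Proof:} In Assertion (1) we have
$h=H(x_1,y_1)+\sum_{l=2}^{n-1}(x_l^2-y_l^2)$. Lines close to the first
coordinate axis have the form $x_1\mapsto(x_1,L_2(x_1),\ldots,L_n(x_1))$,
where the $L_l$ are affine functions with small coefficients. The point with
parameter $x_1$ lies on $\cC(\fii)$ when there is a $y$ with
\[ h(x,y)=L_n(x_1),\qquad\nabla_yh(x,y)=0,\qquad\text{where }
x=(x_1,L_2(x_1),\ldots,L_{n-1}(x_1)).\]
These are $n$ equations in the $n$ unknowns $(x_1,y)$. When all the $L_l$
vanish, Lemma \ref{lemma:harm} gives $K^2$ solutions, with
$y_2=\cdots=y_{n-1}=0$ and distinct values of $x_1$. The Jacobian determinant
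at each of them is $(-2)^{n-2}H_xH_{yy}\neq0$. By the Implicit Function
Theorem these solutions persist, with distinct values of $x_1$, under small
changes of the $L_l$ and $C^2$-small changes of $h$.

In Assertion (2) we have $h_y=\re(i\fii')=H$. So the $K^2$ points of Lemma
\ref{lemma:harm} satisfy \eqref{eq:cusp}. They persist under $C^3$-small
changes of $h$, and their images have distinct first coordinates. \qed

\medskip
To produce many chambers we will use a different model, in which many sheets
of the contour coincide, and then pull these sheets apart. The following
notion lets us count chambers without controlling the rest of the contour.

\begin{dfn}
Let $G=(G_j)_{j\in J}$ be a finite family of continuous functions of
$x\in\R^{n-1}$, let $T\subset\R^{n-1}\times\R$ be a compact set over which
they are all defined, and let $\sigma\in\{\pm1\}^J$. We call $(T,\sigma)$ a
{\em trap} for $G$ if
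\begin{enumerate}
\item[(a)] some interior point $(x,v)$ of $T$ has $\sigma_j(v-G_j(x))>0$ for
all $j$, and
\item[(b)] every boundary point $(x,v)$ of $T$ has $\sigma_j(v-G_j(x))<0$ for
some $j$.
\end{enumerate}
Two traps $(T,\sigma)$ and $(T',\sigma')$ are {\em independent} if
$T\cap T'=\emptyset$ or $\sigma\neq\sigma'$. \dia
\end{dfn}

\noindent
By compactness, a trap for $G$ is also a trap for every family uniformly close
enough to $G$. Traps are also carried to traps when we translate $x$, or apply
a change of variables $v\mapsto g(x)+\eps v$ with $g$ continuous and $\eps>0$.

\begin{lemma}\label{lemma:trap}
Suppose $G$ has $N$ pairwise independent traps, and $C\subset\R^n$ is a closed
nowhere dense set containing the graphs of the $G_j$. Then $\R^n\setminus C$
has at least $N$ connected components.
\end{lemma}

\noindent
{\bf Proof:} For a trap $(T,\sigma)$, let $W$ be the non-empty open set of
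points described in (a). By (b), every boundary point of $W$ is interior to
$T$, and so it lies on one of the graphs. Thus $W\setminus C$ is non-empty,
and it is both open and closed in $\R^n\setminus C$. Independent traps have
disjoint sets $W$. \qed

\begin{prop}\label{prop:cham}
Let $p>n$ be prime, and set
\[ B:=\left\lfloor\frac{p-1}{n}\right\rfloor,\qquad
N:=\frac12\left(\binom{p-1}{n}-\sum_{l=0}^{n-1}\binom{p}{l}\right).\]
There is a function $\fii$ of the form \eqref{eq:model}, with $\deg P_l\leq p$
for all $l$, such that the following holds for all $\tilde\fii$ near $\fii$:
The complement of any closed nowhere dense set containing $\cC(\tilde\fii)$
has at least $BN$ connected components.
\end{prop}

\noindent
{\bf Proof:} We may assume $N>0$. Let $\zeta:=e^{2\pi i/p}$,
$u':=(u_2,\ldots,u_{n-1})$, and $x':=(x_2,\ldots,x_{n-1})$. To a polynomial
$\chi(\tau,u')$ we attach the family $G^\chi$ of the $p$ functions
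\[ G^\chi_j(x):=\re\chi(\zeta^je^{x_1},x'),\qquad j=0,\ldots,p-1.\]

\smallskip
\noindent
{\em Step 1: One hyperplane arrangement.} Fix $b\in\{0,\ldots,B-1\}$, let
$a:=bn+1$, and for $q_0,\ldots,q_{n-1}\in\C$ consider
\[ \chi_b(\tau,u'):=\tau^a\Big(q_0+q_1\tau+\sum_{l=2}^{n-1}q_lu_l\tau^l\Big).\]
The coordinates $X_1:=e^{x_1}$, $X_l:=x_le^{lx_1}$ for $2\leq l\leq n-1$, and
$X_n:=ve^{-ax_1}$ map $(x,v)$-space homeomorphically onto the half-space
$\{X_1>0\}$. In these coordinates, $v-G^{\chi_b}_j(x)$ is a positive multiple
of the affine function
\begin{equation}\label{eq:hyp}
X_n-\alpha_{j,0}-\sum_{l=1}^{n-1}\alpha_{j,l}X_l,\qquad\text{where }
\alpha_{j,l}:=\re\left(q_l\zeta^{j(a+l)}\right).
\end{equation}

Consider any square minor of the $p\times(n+1)$ matrix with rows
$(1,\alpha_{j,0},\ldots,\alpha_{j,n-1})$. It is a polynomial in the $q_l$ and
$\bar q_l$. The coefficient of the product of those $q_l$ whose columns are
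used is a power of $1/2$ times a minor of $[\zeta^{jk}]_{0\leq j,k<p}$. (The
indices $0,a,\ldots,a+n-1$ are distinct and less than $p$.) By a theorem of
Chebotar\"ev (see \cite{cheb}), every square minor of the latter matrix is
nonzero when $p$ is prime. So we can choose the $q_l$ to make all our minors
nonzero.

The $p$ hyperplanes defined by \eqref{eq:hyp} are then in general position in
$\R^n$ and, by Cramer's Rule, no vertex of their arrangement lies on
$\{X_1=0\}$. The arrangement has $\binom{p-1}{n}$ bounded open cells, and at
most $\sum_{l<n}\binom{p}{l}$ of its open cells meet $\{X_1=0\}$ \cite{buck}.
So at least $2N$ bounded cells have closure disjoint from $\{X_1=0\}$.
Replacing $q_1$ by $-q_1$ reflects the arrangement in this hyperplane, so we
may assume that at least $N$ of these closures lie in $\{X_1>0\}$. Take a
compact subset of $\{X_1>0\}$ containing them in its interior, and let $T_b$
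be the corresponding subset of $(x,v)$-space. The closure of a cell is defined
by the weak versions of its inequalities. Hence $G^{\chi_b}$ has at least $N$
traps $(T_b,\sigma)$, with distinct $\sigma$.

\smallskip
\noindent
{\em Step 2: Placing $B$ arrangements side by side.} We combine the $\chi_b$
by separating scales, as in Viro's patchworking \cite{viro}. Let $\nu_0:=0$
and $\nu_b:=\nu_{b-1}+bn+\frac12$, and for $\Lambda>1$ put
\[ \chi(\tau,u'):=\sum_{b=0}^{B-1}\Lambda^{\nu_b}
\chi_b(\Lambda^{-b}\tau,u').\]
A monomial of $\chi_c$ has $\tau$-degree $k\in\{cn+1,\ldots,(c+1)n\}$. The
sequence $b\mapsto\nu_b-bk$ has successive differences $bn+\frac12-k$, so it
has its unique minimum at $b=c$. In
$\Lambda^{-\nu_b}\chi(\Lambda^b\tau,u')$ this monomial carries the factor
$\Lambda^{(\nu_c-ck)-(\nu_b-bk)}$, which therefore tends to $0$ as
$\Lambda\to\infty$ unless $b=c$. It follows that
\[ \Lambda^{-\nu_b}G^\chi_j(x_1+b\log\Lambda,x')\longrightarrow
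G^{\chi_b}_j(x)\]
locally uniformly. So, for $\Lambda$ large, the map
$(x_1,x',v)\mapsto(x_1+b\log\Lambda,x',\Lambda^{\nu_b}v)$ carries the traps of
Step 1 to traps for $G^\chi$. For $\Lambda$ large the images of
$T_0,\ldots,T_{B-1}$ are also disjoint. Fixing such a $\Lambda$, we get at
least $BN$ pairwise independent traps for $G^\chi$. Let $Q\subset\R^{n-1}$ be
a compact box over which they all lie.

\smallskip
\noindent
{\em Step 3: Realizing the graphs inside a contour.} For $\eps\geq0$ let
\[ \fii_\eps(u):=e^{pu_1}+\sum_{l=2}^{n-1}u_l^2+\eps\chi(e^{u_1},u').\]
This has the form \eqref{eq:model}, with $\deg P_l\leq p$. We have
$\re\fii_0=e^{px_1}\cos(py_1)+\sum_{l=2}^{n-1}(x_l^2-y_l^2)$. For every $x$,
this function of $y$ has a non-degenerate critical point at each
$y^{(j)}:=(2\pi j/p,0,\ldots,0)$, and all these critical points have the same
critical value $g(x):=e^{px_1}+\sum_{l=2}^{n-1}x_l^2$. By the Implicit
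Function Theorem, for small $\eps$ and all $x\in Q$, the function
$\re\fii_\eps(x+iy)$ of $y$ has a non-degenerate critical point
$y^{(j)}+O(\eps)$, depending continuously on $x$. Its critical value is
\[ g(x)+\eps\left(G^\chi_j(x)+O(\eps)\right),\]
uniformly on $Q$. So we can fix $\eps>0$ for which these $p$ critical values,
as functions on $Q$, have at least $BN$ pairwise independent traps. Let
$\fii:=\fii_\eps$.

For $\tilde\fii$ near $\fii$ these non-degenerate critical points persist over
$Q$, with critical values uniformly close to those for $\fii$. So the traps
persist as well. The graphs of the critical values lie in $\cC(\tilde\fii)$,
and Lemma \ref{lemma:trap} applies. \qed

\begin{ex}
When $n=2$, the function in Proposition \ref{prop:cham} is $P_1(e^{u_1})$,
where $P_1$ is a small perturbation of $\tau^p$. The $p$ coincident sheets
$v=e^{px_1}$ separate into $p$ arcs, which form a generic line arrangement
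$(p-1)/2$ times in succession. The resulting count is
$BN=p(p-1)(p-5)/8$. \dia
\end{ex}

\section{The Construction of Our Models: Theorem \ref{thm:models}}
\label{sec:models}
For Assertion (1), let $w_l:=z_lz_{l-1}^{-m}$ for $2\leq l\leq n$. Every
integer $k$ with $0\leq k<m^n$ has a base $m$ expansion
$k=k_1+k_2m+\cdots+k_nm^{n-1}$. Let $\widehat P_l(z)$ be obtained from
$P_l(\tau)$ by replacing each $\tau^k$ with $z_1^{k_1}\cdots z_n^{k_n}$. Then
$\deg\widehat P_l\leq n(m-1)$ and
$\widehat P_l(\tau,\tau^m,\ldots,\tau^{m^{n-1}})=P_l(\tau)$. For $\eta>0$ put
\[ g_\eta:=(w_n-1)-\eta^2\widehat P_1-\sum_{l=2}^{n-1}
\left(\eta(w_l-1)\widehat P_l+(w_l-1)^2\right).\]
Each Laurent monomial of $g_\eta$ has total degree at most $n(m-1)$. Negative
exponents occur only in $z_1,\ldots,z_{n-1}$, and they are at least $-2m$. So
$(z_1\cdots z_{n-1})^{2m}g_\eta$ is a polynomial of degree less than
$3nm\leq d$.

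Now define $M_\eta\in\GL_n(\R)$ by requiring that $z=\exp(M_\eta u)$ satisfy
\[ z_1=e^{u_1},\qquad w_l=e^{\eta u_l}\ \ (2\leq l\leq n-1),\qquad
w_n=e^{\eta^2u_n}.\]
As $\eta\to0$ we have $z_l\to e^{m^{l-1}u_1}$ for all $l$, as well as
$(w_l-1)/\eta\to u_l$ for $2\leq l\leq n-1$ and $(w_n-1)/\eta^2\to u_n$. All
these limits are locally uniform on $\C^n$. So
$\eta^{-2}g_\eta(\exp(M_\eta u))$ tends to $u_n$ minus the function
\eqref{eq:model}, which proves Assertion (1).

For Assertion (2), note that the set of models for $\cA_d$ is closed under
locally uniform limits, and under the substitution $u_1\mapsto\rho u_1$ for
$\rho>0$. Apply Assertion (1) with $P_1(\tau):=\psi((\tau-1)/\rho)$ and all
other $P_l$ equal to $0$. We find that
$\psi((e^{\rho u_1}-1)/\rho)+\sum_{l=2}^{n-1}u_l^2$ is a model for $\cA_d$,
and we let $\rho\to0$.

For Assertion (3), let $D:=\lfloor t/2\rfloor\geq1$. We first claim that there
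is a $\lambda\in\R$ for which the $D+2$ functions
\begin{equation}\label{eq:indep}
(a_1,a_2)\mapsto a_2\qquad\text{and}\qquad
(a_1,a_2)\mapsto(a_1+\lambda a_2)^j\quad(0\leq j\leq D)
\end{equation}
are linearly independent on $\cA$. Treat $\lambda$ as an indeterminate. The
$t$ nodes $a_1+\lambda a_2$ are distinct elements of $\R(\lambda)$, so there
is a unique $L\in\R(\lambda)[\xi]$, of degree $k<t$, with
$L(a_1+\lambda a_2)=a_2$ for all $a\in\cA$. If $k\leq1$, then a generic real
value of $\lambda$ gives a non-trivial affine relation on $\cA$, which is
excluded. So $k\geq2$. Differentiating the interpolation conditions with
respect to $\lambda$ shows that
\[ \frac{\partial L}{\partial\lambda}+L\,\frac{\partial L}{\partial\xi}\]
vanishes at all $t$ nodes. The first summand has degree at most $k$ in $\xi$,
and the second has degree $2k-1>k$. So $2k-1\geq t$, and hence $k>D$. Choose a
real $\lambda$ at which the nodes remain distinct and $L$ still has degree
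$k$. By uniqueness of interpolation, the first function in \eqref{eq:indep} is
not in the span of the others, and these are independent since $D<t$. This
proves the claim.

Fix this $\lambda$. For $f\in\C^\cA$ write
$F(u,v):=f(e^u,e^{\lambda u+v})=\sum_ac_ae^{(a_1+\lambda a_2)u+a_2v}$. By the
claim, the linear map sending $f$ to the $D+2$ numbers $\partial_vF(0,0)$ and
$\partial^j_uF(0,0)$, $0\leq j\leq D$, is onto. Fix a linear right inverse.
Given a polynomial $\fii$ of degree at most $D$ and $\rho\in(0,1]$, we then
obtain an $F_\rho$ with
\[ \partial_vF_\rho(0,0)=1\qquad\text{and}\qquad
F_\rho(u,0)=-\rho^D\fii(u/\rho)+O(u^{D+1}).\]
The prescribed numbers are bounded as $\rho\to0$, and hence so are the
coefficients of $F_\rho$. Thus, near the origin and uniformly in $\rho$,
\[ F_\rho(u,v)=v-\rho^D\fii(u/\rho)+O\left(|u|^{D+1}+|uv|+|v|^2\right).\]
It follows that $\rho^{-D}F_\rho(\rho u,\rho^Dv)\to v-\fii(u)$ locally
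uniformly on $\C^2$. \qed

\section{Counting Crossings, Chambers, and Cusps: Proving Theorems
\ref{thm:main} and \ref{thm:plane}}
\label{sec:count}
One ingredient is still missing: the upper bound on the number of chambers.
It comes from the fact that the contour is algebraic of low degree before one
takes logarithms. Below, a bar over a polynomial or power series denotes
conjugation of its coefficients.

\begin{lemma}\label{lemma:alg}
If $f$ is a smooth $n$-variate polynomial of degree $d$, then there is a
nonzero real polynomial $\Phi$, of degree at most $n2^{2n-1}d^{n+1}$, such
that $\Phi(e^{2x_1},\ldots,e^{2x_n})=0$ for all $x\in\cC(f)$.
\end{lemma}

\noindent
{\bf Proof:} Let $g_l:=z_l\,\partial f/\partial z_l$ and
$g:=(g_1,\ldots,g_n)$. In logarithmic coordinates, the tangent space of $Z(f)$
at $z$ is the kernel of the covector $g(z)$. The real parts of its vectors
fail to fill $\R^n$ exactly when $g(z)$ is proportional to a real covector
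(cf.\ \cite[Lemma 3]{mik}). So $z$ is critical for $\Log$ exactly when $g(z)$
and $\bar g(\bar z)$ are proportional. Similarly, a point $(z,w)$ of the
complex manifold $Z(f)\times Z(\bar f)$ is critical for
$\mu(z,w):=(z_1w_1,\ldots,z_nw_n)$ exactly when $g(z)$ and $\bar g(w)$ are
proportional, since the image of $d\mu$ is the sum of their kernels.

For $1\leq j\leq n$ let $Y_j\subset\C^{3n}$ be the set of $(z,w,s)$ with
\[ f(z)=\bar f(w)=0,\qquad g_l(z)\bar g_j(w)=g_j(z)\bar g_l(w)\ \ (l\neq j),
\qquad s=\mu(z,w).\]
By B\'ezout's inequality \cite{heintz}, the degrees of the irreducible
components of $Y_j$ add up to at most $d^2(2d)^{n-1}2^n=2^{2n-1}d^{n+1}$. Keep
only the components $Y$ on which $g_j(z)\bar g_j(w)\prod_lz_lw_l$ does not
vanish identically. A Zariski dense open subset of such a $Y$ consists of
critical points of $\mu$. So, by Sard's Theorem, the Zariski closure of the
projection of $Y$ to $s$-space is a proper subvariety. It has degree at most
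$\deg Y$, and hence lies in a hypersurface of degree at most $\deg Y$
\cite{heintz}.

Multiply the equations of these hypersurfaces, over all $j$ and $Y$. If $z$ is
critical for $\Log$, then $(z,\bar z,\mu(z,\bar z))$ lies on a retained
component of $Y_j$ for any $j$ with $g_j(z)\neq0$. So the product vanishes at
the real point $(|z_1|^2,\ldots,|z_n|^2)$. Its real part or its imaginary part
is the desired $\Phi$. \qed

\medskip
\noindent
{\bf Proof of Theorem \ref{thm:main}:} For Assertion (1), let
$K:=\lfloor m^n/18\rfloor$, which we may assume is positive. Since $17K<m^n$,
the function $\fii$ of Proposition \ref{prop:cross}(1) is a model for $\cA_d$,
by Theorem \ref{thm:models}(2). Lemma \ref{lemma:transfer} then gives a
non-empty open set of smooth $f$ of degree $d$, for each of which a non-empty
open set of lines meets $\cC(f)$ in at least $K^2$ points. By Lemma
\ref{lemma:generic}, some of these lines are transversal to $\cC(f)$. So
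$\rdeg\cC(f)\geq K^2=\Omega(d^{2n})$, and \eqref{eq:lss} is the matching upper
bound.

For the lower bound in Assertion (2), use Bertrand's Postulate to choose a
prime $p$ with $m^n/2<p<m^n$. Note that $p>2^{n-1}\geq n$. By Theorem
\ref{thm:models}(1), the function $\fii$ of Proposition \ref{prop:cham} is a
model for $\cA_d$. Take $f$ and $M$ as in Lemma \ref{lemma:transfer}. The set
$M^{-1}\cC(f)$ contains $\cC(\tilde\fii)$, and it is closed and nowhere dense
by Lemma \ref{lemma:generic}. So the number of chambers of $f$ is at least
\[ BN=(1+o(1))\frac{p^{n+1}}{2n\cdot n!}=\Omega\left(d^{n(n+1)}\right).\]

For the upper bound, let $\Psi(s):=s_1\cdots s_n\Phi(s)$, with $\Phi$ as in
Lemma \ref{lemma:alg}. Then $\deg\Psi\leq n4^nd^{n+1}$. Identify $\R^n$ with
the positive orthant via $s_l=e^{2x_l}$. Each chamber is open, so it meets a
connected component of $\{\Psi\neq0\}$. That component stays in the positive
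orthant and avoids the contour, so it lies inside the chamber. By a theorem of
Warren \cite{warren}, the complement of the zero set of a real $n$-variate
polynomial of degree $k$ has at most $6(2k)^n$ connected components. The
stated bound follows. \qed

\subsection{Curves with Arbitrary Support: Theorem \ref{thm:plane}}
\label{sub:plane}
Let $K:=\lfloor t/36\rfloor$. If $K\geq1$ then, for $n=2$, both functions in
Proposition \ref{prop:cross} are polynomials of degree at most
$17K+1\leq t/2$. So they are models for $\cA$, by Theorem \ref{thm:models}(3).
Assertions (1) and (2) now follow from Lemmata \ref{lemma:generic} and
\ref{lemma:transfer} as above, since $\iota$ and $M$ preserve cusps.

For Assertion (3), take any finite set of cusps of $f$. Choose
$M\in\GL_2(\R)$ so that $F(u,v):=f(\exp(M(u,v)))$ has $F_v\neq0$ at each of
them. We regard the partial derivatives of $F$ as functions of $z$, so that
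they all belong to $\C^\cA$. Near one of our cusps the curve is a graph
$v=\fii(u)$, with
\[ \fii'=-\frac{F_u}{F_v},\qquad\fii''=-\frac{J}{F_v^3},\qquad
J:=F_{uu}F_v^2-2F_{uv}F_uF_v+F_{vv}F_u^2.\]
Since $h_y=-\im\fii'$ and $h_{yy}=-\re\fii''$, Condition \eqref{eq:cusp} says
that the cusp is a non-degenerate solution of $\im\fii'=\re\fii''=0$. It is
then also a non-degenerate solution of the complexified system
$\fii'(u)-\bar\fii'(\tilde u)=\fii''(u)+\bar\fii''(\tilde u)=0$. So each of
our cusps $z$ gives an isolated solution $(z,\bar z)\in(\Cs)^4$ of
\begin{gather*}
f(z)=0,\qquad\bar f(w)=0,\qquad F_u(z)\bar F_v(w)-F_v(z)\bar F_u(w)=0,\\
J(z)\bar F_v(w)^3+F_v(z)^3\bar J(w)=0.
\end{gather*}
Let $\Delta_1:=\Delta\times\{0\}$ and $\Delta_2:=\{0\}\times\Delta$. The four
Newton polytopes lie in $\Delta_1$, $\Delta_2$, $\Delta_1+\Delta_2$, and
$3(\Delta_1+\Delta_2)$. By Bernstein's Theorem \cite{bern}, the number of
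isolated solutions is at most their normalized mixed volume. By
multilinearity, this is $6$ times the mixed volume of
$(\Delta_1,\Delta_1,\Delta_2,\Delta_2)$, that is, $6V^2$.

Finally, if $\cA=\Delta\cap\Z^2$ then Pick's Formula gives $t>V/2$, and the
last statement of the theorem follows. \qed

\begin{rem}
Our results determine orders of growth, and leave the leading constants open.
For instance, for plane curves of degree $d$, Theorem \ref{thm:plane} gives
real degree $(1+o(1))d^4/5184$, while the upper bound of
\cite[Prop.\ 7]{lss} is $(16+o(1))d^4$. Our examples also have complex
coefficients, and we have not studied the corresponding maxima over real
polynomials. \dia
\end{rem}

\end{document}
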